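\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\square$\vspace{3mm}}

\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\eps}{\epsilon}

\title{Simple $C^*$-algebras whose finitely generated and exact subalgebras
are residually finite-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a separable, unital, infinite-dimensional simple $C^*$-algebra in
which every $C^*$-subalgebra generated by finitely many exact subalgebras is
residually finite-dimensional. Thus neither this algebra nor any of its
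infinite-dimensional simple subalgebras is finitely generated, even over an
exact subalgebra. If only finitely generated subalgebras are considered, there
is also an example which is AH and has a unique tracial state.
\end{abstract}

\section{Introduction}

A $C^*$-algebra is {\em residually finite-dimensional} (RFD) if its
finite-dimensional representations separate its points; an infinite-dimensional
simple $C^*$-algebra is never RFD. The generator problem asks whether every
separable simple $C^*$-algebra is generated by one element. The answer is yes
for the unital ${\mathcal Z}$-stable ones \cite{TW}, and the corresponding
problem for von Neumann algebras has a positive solution \cite{OAI}, but
Elliott, Li and Niu \cite{ELN1} have given a counterexample; see also
\cite{ELN2}.

Two weaker forms of the problem are not decided by an algebra that merely needs
many generators. The relative form asks whether every separable simple
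$C^*$-algebra is generated by finitely many nuclear, or at least exact,
subalgebras. All the finitely generated algebras and all the nuclear algebras
pass this test. The local form asks only that an infinite-dimensional simple
$C^*$-algebra contain some infinite-dimensional simple subalgebra so generated,
as a II$_1$ factor contains the hyperfinite factor. We have not seen the two
questions posed in print in these words. The closest result we know on the
first is due to Hayes \cite{Hay}, who constructs a $W^*$-bundle that is not
fiberwise finitely generated over any sub-bundle with fibers in a large class of
singly generated von Neumann algebras. The closest on the second is due to
Dadarlat, Hirshberg, Toms and Winter \cite{DHTW}, who answer a question of
R\o{}rdam with a unital simple infinite-dimensional $C^*$-algebra containing no
unital copy of the Jiang--Su algebra ${\mathcal Z}$.

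We shall answer both questions in the negative. In our example {\em every}
subalgebra generated by finitely many exact subalgebras is RFD
(Theorem \ref{main}). No stronger conclusion is possible in general; see
\ref{R1}. See \ref{R2} for what remains true in a nuclear algebra.

A tracial state $\tau$ on a separable unital $C^*$-algebra $B$ is {\em amenable}
if there are unital completely positive (UCP) maps $\psi_j:B\to M_{k_j}$ with
$$
\tr\,\psi_j(x)\to\tau(x),\qquad
\|\psi_j(xy)-\psi_j(x)\psi_j(y)\|_2\to0,\qquad x,y\in B,
$$
where $\tr$ is the normalized trace and $\|x\|_2=\tr(x^*x)^{1/2}$. Brown
\cite[3.2.2 and 4.3.3]{Br} has shown that if $B$ is locally reflexive and $\tau$
is amenable, then $\pi_\tau(B)''$ is hyperfinite. Exact $C^*$-algebras are
locally reflexive by a theorem of Kirchberg, and this is the only way in which
exactness will be used. We refer to \cite{BO} for these notions, for Arveson's
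extension theorem and for multiplicative domains.

In section 2 we define the algebra and deduce the theorem from
Lemma \ref{A}. Simplicity comes from adding finite-dimensional representations
to the connecting maps, as in Goodearl \cite{Go} and Dadarlat \cite{Da}, and the
obstruction is topological, as in Villadsen \cite{Vi}. An Euler class controls
only a bounded number of elements, however, while an exact subalgebra supplies
arbitrarily many. Section 3 deals with this. Hyperfiniteness bounds the covering
numbers of sets of matrix approximants, as in the theory of free entropy
dimension \cite{Vo,Ju}. A Euclidean and equivariant version of an argument of
Lindenstrauss and Weiss \cite{LW} turns this into a bound on dimension that does
not depend on the number of elements. We then compare that bound with the
cohomology of a Stiefel manifold \cite{FH}.

At the end we weaken the assumption of exactness and pass to matrix algebras;
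see Theorem \ref{last}.

\section{Residual finite-dimensionality}

We begin with the algebra. Fix a separable unital RFD $C^*$-algebra $D$, for
instance $D=\C$. We shall define separable unital RFD $C^*$-algebras $A_n$, full
projections $p_n\in A_n$, unital representations $\pi_n:A_n\to M_{d_n}$ and
unital embeddings $\varphi_n:A_n\to A_{n+1}$, starting with $A_1=D$ and $p_1=1$.

Suppose that $A_n$ and $p_n$ are given, and that a dense sequence has been fixed
in each of $A_1,\ldots,A_n$. Choose $\pi_n$ so that
$\|\pi_n(a)\|\geq\|a\|-1/n$ whenever $a$ is the image in $A_n$ of one of the
first $n$ terms of one of these sequences. Set
$$
N_n=120\,n\,d_n^3.
$$
A {\em triple} $t=(\rho,K,V)$ for $A_n$ consists of a unital representation
$\rho$ of $A_n$ on a finite-dimensional Hilbert space $H$, a finite-dimensional
Hilbert space $K$, and an operator $V=(V_1,\ldots,V_{N_n}):H\to K^{N_n}$ with
$V^*V=\rho(p_n)$. For $a\in A_n$, $m\in M_{d_n}$ and $1\leq i\leq N_n$, consider
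on $H\oplus(\C^{d_n}\otimes K)$ the operators
$$
\rho(a)\oplus0,\qquad 0\oplus(m\otimes1),\qquad
\xi\oplus\xi'\mapsto0\oplus(e_1\otimes V_i\xi).
$$
Denote their direct sums over all the triples, taken up to unitary equivalence,
by $\iota(a)$, $m$ and $x_i$ respectively. Let $A_{n+1}$ be the $C^*$-algebra
that they generate. It is separable, unital and RFD, and each triple $t$ defines
a representation $\rho_t$ of it. Every $\rho$ occurs in some triple (take $K=H$
and $V=(\rho(p_n),0,\ldots,0)$), so $\iota$ is injective. We set
$$
p_{n+1}=e_{11}\in M_{d_n},\qquad \varphi_n(a)=\iota(a)+\pi_n(a).
$$
Then
\begin{equation}\label{rel}
x_i=p_{n+1}x_i,\qquad \sum_ix_i^*x_i=\iota(p_n),\qquad
\rho_t\varphi_n=\rho\oplus(\pi_n\otimes1_K).
\end{equation}
An ideal containing $p_{n+1}$ contains $M_{d_n}$ and $\iota(p_n)$, hence
$\iota(A_n)$, hence $1$. So $p_{n+1}$ is full and the induction continues.

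Let $A$ be the inductive limit of $(A_n,\varphi_n)$. We regard $A_n$ as a
subalgebra of $A$. The choice of $\pi_n$ gives
\begin{equation}\label{norm}
\lim_{n\to\infty}\|\pi_n(a)\|=\|a\|,\qquad a\in\textstyle\bigcup_mA_m.
\end{equation}

The work lies in the following lemma, which is proved in section 3.

\begin{lem}\label{A}
Let $B_1,\ldots,B_r$ be exact $C^*$-subalgebras of $A$ and let $n\geq r$. For any
finite sets $\F_j\subset B_j$ of self-adjoint contractions and any $\eps>0$,
there is a UCP map $\psi:A\to M_{d_n}$ such that $\psi|A_n=\pi_n$ and
$$
\|\psi(b^2)-\psi(b)^2\|<\eps,\qquad b\in\F_1\cup\cdots\cup\F_r.
$$
\end{lem}

The point is that $n$, and with it the size $d_n$ of the matrices, does not
depend on the $\F_j$ or on $\eps$. We can therefore pass to a limit.

\begin{lem}\label{B}
Let $B$ be generated by exact $C^*$-subalgebras $B_1,\ldots,B_r$ of $A$ and let
$n\geq r$. Then $\pi_n$ extends to a UCP map $\psi_n:A\to M_{d_n}$ whose
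restriction to $B$ is a $*$-homomorphism.
\end{lem}
\begin{pf}
The UCP maps of $A$ into $M_{d_n}$ form a compact set in the point-norm
topology. Let $\psi_n$ be a cluster point of the maps of Lemma \ref{A} as the
$\F_j$ increase and $\eps\to0$. Then $\psi_n|A_n=\pi_n$, and
$\psi_n(b^2)=\psi_n(b)^2$ for every self-adjoint $b\in\bigcup_jB_j$. So each
$B_j$ lies in the multiplicative domain of $\psi_n$, which is a
$C^*$-subalgebra of $A$.
\end{pf}

\begin{theo}\label{main}
Every separable unital RFD $C^*$-algebra $D$ embeds unitally in a separable,
infinite-dimensional, simple, quasidiagonal $C^*$-algebra $A$ such that every
$C^*$-subalgebra of $A$ generated by finitely many exact $C^*$-subalgebras is
RFD.
\end{theo}
\begin{pf}
Let $A$ be as above. It is quasidiagonal, being the closure of an increasing
union of RFD algebras. The element $\iota(1)$ commutes with $\varphi_n(A_n)$ but
not with all the $x_i$. So $A_n\neq A_{n+1}$ for every $n$, and $A$ is
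infinite-dimensional.

A non-zero closed ideal of $A$ contains a non-zero element $a$ of some $A_m$. By
(\ref{norm}), $\pi_n(a)\neq0$ for some $n\geq m$. The ideal contains
$\varphi_n(a)(1-\iota(1))=\pi_n(a)\in M_{d_n}\subset A_{n+1}$, and so it contains
the full projection $p_{n+1}$. Hence $A$ is simple.

Let $B$ and $\psi_n$, $n\geq r$, be as in Lemma \ref{B}. If $b\in A$, $a\in A_m$
and $n\geq\max(m,r)$, then $\|\psi_n(b)\|\geq\|\pi_n(a)\|-\|a-b\|$. By
(\ref{norm}) it follows that $\|\psi_n(b)\|\to\|b\|$. Thus the representations
$\psi_n|B$ separate the points of $B$.
\end{pf}

A self-adjoint element generates an abelian, hence exact, $C^*$-algebra. So the
theorem applies to every subalgebra generated by an exact subalgebra together
with a finite set. No infinite-dimensional simple subalgebra of $A$ is of this
form, and this answers both questions of the introduction.

\begin{rem}\label{R1}
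In Theorem \ref{main} the class of RFD algebras cannot be replaced by a smaller
one, and for $D=\C$ we may arrange that every exact subalgebra containing $1$
has a character.
\end{rem}

For the first statement, $D$ may be any separable unital RFD algebra generated by
finitely many exact subalgebras. For the second, take $d_1=1$ and apply
Lemma \ref{B} with $n=r=1$.

If we ask only about finitely generated subalgebras, Villadsen's construction
\cite{Vi} suffices, and the algebra can be nuclear.

\begin{rem}\label{R2}
There is a unital, infinite-dimensional, simple AH algebra with a unique tracial
state all of whose finitely generated $C^*$-subalgebras are RFD.
\end{rem}

Let $E_1$ be the trivial line bundle over a point $Y_1$. Given a Hermitian
bundle $E_n$ of rank $R_n$ over a compact manifold $Y_n$, let $C_n$ be the
algebra of continuous sections of ${\rm End}(E_n)$. Let $\pi_n:C_n\to M_{d_n}$ be
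a direct sum of point evaluations, chosen as before so that (\ref{norm}) will
hold, and with $d_n\geq nR_n$. Set
$$
R_{n+1}=R_n+d_n,\qquad Y_{n+1}=Y_n\times\C P^{nR_{n+1}^2},\qquad
E_{n+1}=E_n\oplus(\C^{d_n}\otimes\zeta_n),
$$
where $\zeta_n$ is the tautological line bundle of the new factor and pull-backs
are understood. Embed $C_n$ in $C_{n+1}$ by $a\mapsto a\oplus(\pi_n(a)\otimes1)$,
and let $C$ be the limit. If $\pi_n(a)\neq0$, then $a$ vanishes nowhere on
$Y_{n+1}$ and so is full in $C_{n+1}$. Hence $C$ is simple. Every tracial state
$\tau$ of $C_{n+1}$ satisfies
$$
|\tau(a)-\tr\,\pi_n(a)|\leq2\|a\|R_n/R_{n+1}\leq2\|a\|/(n+1),\qquad a\in C_n,
$$
so $C$ has exactly one tracial state.

Let $b_1,\ldots,b_\ell\in C$ be self-adjoint contractions, let $n\geq\ell$, and
let $\eps>0$. Choose $L>n$ and self-adjoint contractions $b_i'\in C_L$ with
$\|b_i-b_i'\|<\eps$. Fix the $Y_n$-coordinate of $Y_L$. Over the remaining
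product of projective spaces,
$$
E_L=\C^{R_n}\oplus\bigoplus_{n\leq j<L}\C^{d_j}\otimes\zeta_j.
$$
With $F=\C^{d_n}\otimes\zeta_n$, the off-diagonal parts of the $b_i'$ form a
section of ${\rm Hom}(F,F^\perp)^{\oplus\ell}$. If $c_j$ is the first Chern class
of $\zeta_j$, the Euler class of this bundle is
$$
(-c_n)^{\ell d_nR_n}\prod_{n<j<L}(c_j-c_n)^{\ell d_nd_j}.
$$
The monomial $c_n^{\ell d_nR_n}\prod_{n<j<L}c_j^{\ell d_nd_j}$ occurs here with
coefficient $\pm1$, and each $c_j$ has exponent at most $jR_{j+1}^2$ in it. So
the class is non-zero, and the section vanishes at some point $y$. Evaluate at
$y$, compress to $F_y$, and extend to $C$ by Arveson's theorem. This gives a UCP
map $\psi:C\to M_{d_n}$ with $\psi|C_n=\pi_n$ and
$\|\psi(b_i^2)-\psi(b_i)^2\|<4\eps$. The proofs of \ref{B} and \ref{main} now
show that $C^*(b_1,\ldots,b_\ell)$ is RFD.

\section{Proof of Lemma \ref{A}}

In \ref{R2} we had to take $n\geq\ell$. The next lemma replaces the number of
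elements by a covering exponent.

For $s<M$ let $X_{s,M}$ be the Stiefel manifold of real $M$ by $s$ matrices $v$
with orthonormal columns $v_1,\ldots,v_s$. The group $\Gamma=\{\pm1\}^s$ of
diagonal sign matrices acts freely on it by $v\mapsto v\gamma$. Suppose that
$$
\C^k=H_0\oplus H_1\oplus\cdots\oplus H_s,\qquad \dim H_a=h\ \ (1\leq a\leq s).
$$
Let $P_a$ be the projection onto $H_a$ and set $u_\gamma=\sum_{a=0}^s\gamma_aP_a$,
where $\gamma_0=1$. A map $f=(f_1,\ldots,f_\ell)$ of $X_{s,M}$ into the
$\ell$-tuples of self-adjoint elements of $M_k$ is {\em equivariant} if
$f_i(v\gamma)=u_\gamma f_i(v)u_\gamma$. For a tuple $y$ we write
$\|y\|_2=(\sum_i\|y_i\|_2^2)^{1/2}$, and balls of tuples are closed balls for
this norm.

\begin{lem}\label{A1}
Let $r,\ell,h\in\N$, $c\geq1$ and $\eps>0$. There is a $\delta\in(0,1)$ with the
following property. Suppose that $s,M,k$ are as above and satisfy
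\begin{equation}\label{size}
s(M-s-1)>(8r+4)k^2.
\end{equation}
Let $f$ be a continuous equivariant map whose image is covered by at most
$(c/\delta)^{2rk^2}$ balls of radius $\delta$. Then there are $v\in X_{s,M}$ and
$a\in\{1,\ldots,s\}$ such that
$$
\|[P_a,f_i(v)]\|<\eps,\qquad i=1,\ldots,\ell.
$$
\end{lem}

Note that $\ell$ does not occur in (\ref{size}). Exactness supplies the covering
condition.

\begin{lem}\label{A2}
Let $b=(b_1,\ldots,b_m)$ be a tuple of self-adjoint contractions in an exact
$C^*$-subalgebra $B$ of $A$, and let $0<\delta<1$. There are $L,Q\in\N$ such that,
for every $k$, the set of tuples
$$
\{\psi(b)\ |\ \psi:A\to M_k\mbox{ is UCP and multiplicative on }A_L\}
$$
is covered by at most $Q(5\sqrt m/\delta)^{2k^2}$ balls of radius $2\delta$.
\end{lem}

Let us derive Lemma \ref{A} from these two lemmas before proving them.

We may assume that the $\F_j$ are non-empty. List their elements, one set after
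another, as $b_1,\ldots,b_\ell$. Let $\delta$ be given by Lemma \ref{A1} for $r$,
$\ell$, $h=d_n$, $c=30\sqrt{r\ell}$, and $\sqrt{\eps/2}$ in place of $\eps$. Set
$\delta_1=\delta/(3\sqrt r)$, and let $L_j,Q_j$ be given by Lemma \ref{A2} for
$\F_j$ and $\delta_1$. Fix $L>\max(n,L_1,\ldots,L_r)$ so large that there are
self-adjoint contractions $b_i'\in A_L$ with
$$
\|b_i-b_i'\|<\min(\delta_1/\sqrt\ell,\ \eps/8).
$$
Let $s$ be a multiple of $\prod_{n<j<L}2d_j$ with $4^{s^2}\geq\max_jQ_j$, and set
$$
M=120\,n\,d_n^2\,s,\qquad t_n=s,\qquad t_j=t_{j-1}/(2d_j)\quad(n<j<L).
$$

We construct representations $\rho_v$ of $A_L$ indexed by $v\in X_{s,M}$. Let
$H=\C^{d_n}\otimes\C^s$ and $K=\C^s$. Since $N_ns=d_nM$, we may identify
$K^{N_n}$ with $\C^{d_n}\otimes\C^M$. The operator
$$
V(v)=\pi_n(p_n)\otimes v:H\to K^{N_n}
$$
satisfies $V(v)^*V(v)=\pi_n(p_n)\otimes1$. So $(\pi_n\otimes1,K,V(v))$ is a triple
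for $A_n$, and it defines a representation $\rho_v^{n+1}$ of $A_{n+1}$.

Let $n<j<L$, and suppose that $\rho_v^j$ has been defined on a Hilbert space
containing $H$. Suppose also that $\rho_v^j(p_j)$ is independent of $v$, has rank
$t_{j-1}$, and has range orthogonal to $H$; this holds for $j=n+1$. Since
$N_jt_j\geq t_{j-1}$, there is an operator $W$ into $(\C^{t_j})^{N_j}$,
independent of $v$, with $W^*W=\rho_v^j(p_j)$. The triple
$(\rho_v^j,\C^{t_j},W)$ defines $\rho_v^{j+1}$, which again has the stated
properties.

Set $\rho_v=\rho_v^L$. Its dimension $k$ satisfies
$$
s\leq k=2d_ns+\frac12\sum_{n<j<L}t_{j-1}\leq(2d_n+1)s\leq3d_ns.
$$
Since $n\geq r$, we have
\begin{equation}\label{count}
(8r+4)k^2\leq108\,r\,d_n^2s^2<(120\,n\,d_n^2-2)s^2\leq s(M-s-1),
\end{equation}
so (\ref{size}) holds.

Let $H_a=\C^{d_n}\otimes e_a\subset H$ for $1\leq a\leq s$, and let $H_0$ be the
orthogonal complement of $H$. For each $x\in A_L$ the map $v\mapsto\rho_v(x)$ is
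continuous and
$$
\rho_{v\gamma}(x)=u_\gamma\rho_v(x)u_\gamma.
$$
It suffices to check this on the generators, one stage at a time. The operators
$\pi_n(x)\otimes1$ on $H$ commute with $u_\gamma$. The generators $x_i$ of
$A_{n+1}$ map $H$ into $H_0$, and $V(v\gamma)=V(v)(1\otimes\gamma)$. All the other
new generators act only on $H_0$, and independently of $v$. Moreover, by
(\ref{rel}), for $x\in A_n\subset A_L$ the compression of $\rho_v(x)$ to each
$H_a$ with $a\geq1$ is $\pi_n(x)$.

Thus $f(v)=(\rho_v(b_1'),\ldots,\rho_v(b_\ell'))$ is continuous and equivariant.
For each $v$ choose a UCP extension $\tilde\rho_v:A\to M_k$ of $\rho_v$; no
continuity in $v$ is needed. The part of $f(v)$ belonging to $\F_j$ is within
$\delta_1$ of the tuple $\tilde\rho_v(\F_j)$. By Lemma \ref{A2} and the
inequality $Q_j\leq2^{2k^2}$, these parts are covered by at most
$(10\sqrt\ell/\delta_1)^{2k^2}$ balls of radius $3\delta_1$. Taking products over
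$j$, we cover the image of $f$ by at most $(c/\delta)^{2rk^2}$ balls of radius
$3\delta_1\sqrt r=\delta$.

Let $v$ and $a$ be given by Lemma \ref{A1}, and let $\psi:A\to M_{d_n}$ be the
compression of $\tilde\rho_v$ to $H_a$. Then $\psi|A_n=\pi_n$ and
$$
\|\psi(b_i'^2)-\psi(b_i')^2\|=\|(1-P_a)\rho_v(b_i')P_a\|^2<\eps/2.
$$
Replacing $b_i'$ by $b_i$ changes the left side by at most
$4\|b_i-b_i'\|<\eps/2$. This proves Lemma \ref{A}. \hfill$\square$

\medskip

\noindent{\em Proof of Lemma \ref{A2}.} We may replace $B$ by $B+\C1$. Let $(g_j)$
be a dense sequence in the unit ball of $B$. We claim that some $L$ has the
following property. If $\psi,\psi':A\to M_k$ are UCP, are multiplicative on
$A_L$, and satisfy
$$
|\tr\,\psi(g_j)-\tr\,\psi'(g_j)|\leq1/L,\qquad j\leq L,
$$
then $\|w\psi(b)w^*-\psi'(b)\|_2<\delta$ for some unitary $w\in M_k$.

Otherwise there is a counterexample $\psi_L,\psi_L':A\to M_{k_L}$ for every $L$.
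Let ${\mathcal M}$ be the tracial ultraproduct of the $M_{k_L}$ along a free
ultrafilter; it is a finite factor. The two sequences are asymptotically
multiplicative in norm, so they define unital $*$-homomorphisms
$\Psi,\Psi':B\to{\mathcal M}$. These induce the same tracial state $\tau$ on $B$,
and $\tau$ is amenable. By Brown's theorem ${\mathcal N}=\pi_\tau(B)''$ is
hyperfinite. Both $\Psi$ and $\Psi'$ extend to normal trace-preserving embeddings
of ${\mathcal N}$ in ${\mathcal M}$.

Choose a finite-dimensional unital $*$-subalgebra of ${\mathcal N}$ containing a
tuple at $\|\cdot\|_2$-distance less than $\delta/2$ from $\pi_\tau(b)$.
Projections of equal trace in ${\mathcal M}$ are equivalent, so the restrictions
of $\Psi$ and $\Psi'$ to this subalgebra are conjugate by a unitary
$w\in{\mathcal M}$. Then $\|w\Psi(b)w^*-\Psi'(b)\|_2<\delta$. Lifting $w$ to a
sequence of unitaries contradicts the choice of $\psi_L,\psi_L'$. This proves the
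claim.

Divide the closed unit polydisc in $\C^L$ into $Q$ sets of diameter at most $1/L$
in the supremum norm, and sort the maps $\psi$ by $(\tr\,\psi(g_j))_{j\leq L}$. By
the claim, each $\psi(b)$ is within $\delta$ of one of at most $Q$ unitary orbits
of tuples of contractions. Let $\kappa=\delta/(2\sqrt m)$. By comparing volumes in
the real vector space $M_k$, of dimension $2k^2$, we see that the unitary group
has a $\kappa$-net for the operator norm with at most
$(1+2/\kappa)^{2k^2}\leq(5\sqrt m/\delta)^{2k^2}$ points. This net gives a
$\delta$-net in each orbit. \hfill$\square$

\medskip

Lemma \ref{A1} needs two more lemmas. The first adapts the method by which
Lindenstrauss and Weiss \cite{LW} bound mean dimension by metric mean dimension.

\begin{lem}\label{A3}
Let $r,\ell\in\N$, $c\geq1$ and $\eta>0$. There is a $\delta\in(0,1)$ with the
following property. Let $k\in\N$ and $|I|=2\ell k^2$, and let $Y\subset\R^I$ be
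covered by at most $(c/\delta)^{2rk^2}$ Euclidean balls of radius $\delta k$. Then
there are continuous odd functions $q_\alpha:\R\to\R$, $\alpha\in I$, such that
$q_\alpha(t)\neq0$ for $|t|\geq\eta$, and such that the map
$q(y)=(q_\alpha(y_\alpha))_\alpha$ sends $Y$ into a finite union of affine
subspaces of dimension at most $(4r+2)k^2$.
\end{lem}
\begin{pf}
Choose $\delta\in(0,1)$ so that $w=\sqrt\delta$ satisfies $3w<\eta$ and
$$
c^{2r}4^\ell(3/\eta)^{4r+1}w<1.
$$
Choose $\theta_\alpha$, $\alpha\in I$, independently and uniformly in $[0,\eta)$,
and set
$$
S_\alpha=\bigcup_{j\geq0}[\theta_\alpha+j\eta,\ \theta_\alpha+j\eta+w].
$$
Let $q_\alpha$ be the odd function whose value at $t\geq0$ is the Lebesgue measure
of $S_\alpha\cap[0,t]$. It is continuous, it is non-zero for $|t|\geq\eta$, and
$q_\alpha(t)\in w\Z$ whenever $|t|\notin S_\alpha$.

Let $z$ be the center of one of the balls. Call $\alpha$ {\em critical} for $z$ if
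${\rm dist}(|z_\alpha|,S_\alpha)\leq w$. This forces
$\theta_\alpha\in|z_\alpha|+\eta\Z+[-2w,w]$, so it has probability at most
$3w/\eta$. The probability that some center has $(4r+1)k^2$ or more critical
indices is therefore at most
$$
(c/\delta)^{2rk^2}\,2^{|I|}\,(3w/\eta)^{(4r+1)k^2}
=\left(c^{2r}4^\ell(3/\eta)^{4r+1}w\right)^{k^2}<1.
$$
Fix the $\theta_\alpha$ so that this does not happen.

Let $y\in Y$, and let $z$ be a center with $\|y-z\|\leq\delta k$. At most
$\delta^2k^2/w^2\leq k^2$ indices satisfy $|y_\alpha-z_\alpha|>w$. Any other index
with $|y_\alpha|\in S_\alpha$ is critical for $z$. Hence all but at most
$(4r+2)k^2$ coordinates of $q(y)$ lie in $w\Z$. Since $q(Y)$ is bounded, the
assertion follows.
\end{pf}

The second lemma is a standard consequence of the cohomology of flag manifolds
(cf.\ \cite{FH}).

\begin{lem}\label{A4}
Let $Z$ be a compact metric space with a free action of $\Gamma$. If there is a
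continuous equivariant map $X_{s,M}\to Z$, then the covering dimension of $Z$ is
at least $sM-s(s+1)/2$.
\end{lem}
\begin{pf}
The quotient $X_{s,M}/\Gamma$ is the manifold of $s$-tuples of mutually orthogonal
lines in $\R^M$. Choosing the lines one after another exhibits it as an iterated
projective bundle with fibers $\R P^{M-a}$, $a=1,\ldots,s$. Let $\omega_a$ be the
first Stiefel--Whitney class of the $a$th line. By the Leray--Hirsch theorem,
$\prod_a\omega_a^{M-a}$ is a non-zero mod $2$ class of degree $sM-s(s+1)/2$.

The $a$th line bundle is the pull-back of the line bundle on $Z/\Gamma$ associated
with the character $\gamma\mapsto\gamma_a$. So $Z/\Gamma$ has non-zero \v Cech
cohomology in this degree, and its covering dimension is at least
$sM-s(s+1)/2$. Finally, $Z/\Gamma$ is a finite union of closed sets each
homeomorphic to a closed subset of $Z$, whence $\dim Z/\Gamma\leq\dim Z$.
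\end{pf}

\noindent{\em Proof of Lemma \ref{A1}.} Set $\eta=\eps/\sqrt{2h}$, and let $\delta$
be given by Lemma \ref{A3}. Fix an orthonormal basis of $\C^k$ adapted to the
subspaces $H_a$. Let $z(v)\in\R^I$, $|I|=2\ell k^2$, consist of the real and
imaginary parts of all the entries of the matrices $\sqrt k\,f_i(v)$. In these
coordinates a $\|\cdot\|_2$-ball of radius $\delta$ lies in a Euclidean ball of
radius $\delta k$. So Lemma \ref{A3} provides a map $q$ for $Y=z(X_{s,M})$.

A coordinate has {\em type} $\{a,b\}$ if it comes from a block $P_af_i(v)P_b$. We
let $\gamma\in\Gamma$ act on such a coordinate by the sign $\gamma_a\gamma_b$. Then
$z$ is equivariant, and so is $q$, because the $q_\alpha$ are odd.

For distinct $a,b\in\{0,\ldots,s\}$ let $w_{ab}(v)$ be the largest modulus of a
coordinate of $z(v)$ of type $\{a,b\}$, or $0$ if there is no such coordinate.
These functions are continuous and $\Gamma$-invariant. Let $G(v)$ be the graph on
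$\{0,\ldots,s\}$ in which $a$ and $b$ are joined when $w_{ab}(v)\geq\eta$. If a
vertex $a\geq1$ is isolated in $G(v)$, then, estimating by the Hilbert--Schmidt
norm, we have
$$
\|[P_a,f_i(v)]\|^2=\|(1-P_a)f_i(v)P_a\|^2<2hk\cdot\eta^2/k=\eps^2
$$
for every $i$, as required. We assume from now on that no $G(v)$ has an isolated
vertex $a\geq1$, and derive a contradiction.

For $a\geq1$ consider the sequences $a=a_0,a_1,\ldots,a_p$ of distinct vertices
with $a_p<a$. Let $\lambda_a(v)$ be the maximum of $\min_jw_{a_ja_{j+1}}(v)$ over
these sequences, and set
$$
\kappa_a(v)=\max(0,\ \eta-\lambda_a(v)).
$$
Then $\kappa_a$ is continuous and $\Gamma$-invariant. It is positive at $v$ exactly
when $a$ is the least vertex of its component in $G(v)$. Such a component lies in
$\{1,\ldots,s\}$ and has at least two vertices. So at most $s/2$ of the numbers
$\kappa_a(v)$ are non-zero.

Define
$$
g:X_{s,M}\to\R^I\oplus(\R^M)^s,\qquad
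g(v)=\bigl(q(z(v)),\ \kappa_1(v)v_1,\ \ldots,\ \kappa_s(v)v_s\bigr).
$$
This map is continuous, and it is equivariant when $\gamma$ acts on the $a$th copy
of $\R^M$ by $\gamma_a$. Its image $Z$ is compact and lies in a finite union of
affine subspaces of dimension at most $(4r+2)k^2+sM/2$. By (\ref{size}),
$$
\dim Z\leq(4r+2)k^2+sM/2<sM-s(s+1)/2.
$$

It remains to see that $\Gamma$ acts freely on $Z$. Suppose that $\gamma$ fixes
$g(v)$. If $a$ and $b$ are joined in $G(v)$, then some coordinate of $q(z(v))$ of
type $\{a,b\}$ is non-zero, so $\gamma_a=\gamma_b$. Thus $a\mapsto\gamma_a$ is
constant on each component of $G(v)$. Let $a$ be the least vertex of a component.
If $a=0$, then $\gamma_a=1$ by definition. If $a\geq1$, then
$\kappa_a(v)v_a\neq0$, and again $\gamma_a=1$. Hence $\gamma=1$, and we have
contradicted Lemma \ref{A4}. \hfill$\square$

\medskip

The same algebra has a somewhat stronger property. Say that a $C^*$-subalgebra $B$
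of a separable unital $C^*$-algebra is {\em tame} if every amenable tracial state
of $B+\C1$ generates a hyperfinite von Neumann algebra. Locally reflexive
subalgebras are tame.

\begin{theo}\label{last}
Let $A$ be the algebra of section 2 and let $m\in\N$. Every $C^*$-subalgebra of
$M_m(A)$ generated by finitely many tame $C^*$-subalgebras is RFD.
\end{theo}
\begin{pf}
The proof of Lemma \ref{A2} used only the tameness of $B$, and it applies to
$M_m(A)$ with the subalgebras $M_m(A_L)$. In the derivation of Lemma \ref{A},
tensor $\pi_n$ and $\rho_v$ with the identity map of $M_m$. Then $h=md_n$ and
$k\leq3md_ns$. The term $108\,r\,d_n^2s^2$ in (\ref{count}) is multiplied by $m^2$,
so (\ref{size}) holds for $n\geq m^2r$. For such $n$, Lemmas \ref{A} and \ref{B}
hold with ${\rm id}\otimes\pi_n$ in place of $\pi_n$.

We also need (\ref{norm}) for ${\rm id}\otimes\pi_n$. By (\ref{norm}) the maps
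$\pi_n$ induce an injective $*$-homomorphism of each $A_j$ into any norm
ultraproduct of the $M_{d_n}$ along a free ultrafilter. This is completely
isometric, so $\|({\rm id}\otimes\pi_n)(a)\|\to\|a\|$ for $a\in M_m(A_j)$. We
conclude as in the proof of \ref{main}.
\end{pf}

We have not been able to decide whether the algebra of Theorem \ref{main} can have
a unique tracial state, as the one in \ref{R2} does. Our proof needs the twisted
summand $H$ to occupy a proportion of the representations $\rho_v$ that stays
bounded below as $L\to\infty$, whereas in \ref{R2} that proportion tends to zero.

\end{document}
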